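\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title{On coarsening in a nonlocal aggregation model with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the coarsening of clumps in a one-dimensional aggregation equation with degenerate diffusion that models biological swarms. For a population made of distant clumps we determine the entire sequence of mergers, with the exact asymptotics of every merging time. An arbitrary population spread over a length $L$ stays confined and collects into one clump in time $O(e^L)$, which is optimal. For infinite dilute random populations we prove that coarsening proceeds at least at a logarithmic rate. This rate is sharp at all large times for heavy-tailed spacings, and in the limit of low density for Poisson data. The proofs rest on a comparison principle for a corrected moment function, with constants independent of the mass.
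\end{abstract}

\maketitle

\section{Introduction and main results}

We study the long time behavior of nonnegative solutions to
\begin{align}\label{eq1}
\begin{cases}
\partial_t u+\partial_x(u\,\partial_xK*u)=\partial_{xx}(u^m),\quad (t,x)\in(0,\infty)\times\R,\\
u(0,x)=u_0(x),
\end{cases}
\end{align}
where $K(x)=\frac12e^{-|x|}$ and $m>2$. Up to a rescaling of $u$ and $t$, the case $m=3$ is the swarming model of Topaz, Bertozzi and Lewis \cite{TBL06}. Individuals attract each other through $K$, and the degenerate diffusion keeps them from crowding. Li and Zhang \cite{LZ10} constructed smooth local solutions of this model and showed that the gradient blows up when the data are compactly supported. They used the fact that the ends of the support move inwards as long as the solution is smooth. After the blowup the solution continues as a weak solution, whose edges may also move outwards. This paper is about what happens from then on.

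The expected answer comes from numerical experiments \cite{TBL06} \cite{BFH14} \cite{CCY19}. The population breaks into clumps, each close to a stationary state. The clumps stay almost at rest for very long times and then merge, one pair after another. This process is called coarsening, and it can be measured by the energy
\begin{align}
E(u)&=\int\Big(\frac{u^m}{m-1}+\alpha u-\frac12\,u\,K*u\Big)dx \label{energy}\\
&=\int\Big(h(u)+\frac12(u-K*u)^2+\frac12(\partial_xK*u)^2\Big)dx. \label{energy2}
\end{align}
Here $\theta=2^{-1/(m-2)}$, $\alpha=\frac{(m-2)\theta}{2(m-1)}$, and $h(r)=\frac{r^m}{m-1}+\alpha r-\frac{r^2}2$ is positive on $[0,\infty)$ except at $0$ and $\theta$. The energy decreases along solutions. A stationary clump of mass at least one has energy between two fixed positive constants (see Proposition \ref{prop_energy}), so $E$ counts the clumps.

The stationary states are well understood. By the work of Bedrossian \cite{Be11}, Carrillo, Hittmeir, Volzone and Yao \cite{CHVY19}, and Delgadino, Yan and Yao \cite{DYY22}, there is exactly one of each mass $M$ up to translation. We denote the even one by $U_M$. Less is known about the dynamics, because $K$ is bounded and the energy does not confine the mass. Shu \cite{Sh20} proved convergence to equilibrium for even data below an energy threshold, when the attractive force is bounded below by a negative power of the distance. This excludes our kernel. Deng \cite{De26} obtained a uniform bound on the support and quantitative convergence for a class of kernels and of solutions supported on an interval. Slep\v{c}ev \cite{Sl08} proved power-law upper bounds on the speed of coarsening by the method of Kohn and Otto \cite{KO02}. Kim, Mellet and Wu \cite{KMW24} review the free boundary problems that govern large clumps on polynomial time scales, and describe the later coalescence as a numerical observation. To our knowledge, neither the law of the mergers nor a lower bound on the speed of coarsening has been proved for \eqref{eq1}.

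A model for such results is the one-dimensional Allen--Cahn equation. Its slow motion was described by Carr and Pego \cite{CP89} and Fusco and Hale \cite{FH89}, and the annihilation of its layers by Chen \cite{Ch04} and Eckmann and Rougemont \cite{ER98}. Reduced models in which the shortest interval disappears first are studied in \cite{MNP10}. Equation \eqref{eq1} has two additional difficulties. Its solutions are not ordered by a maximum principle. Moreover there are stationary clumps of arbitrarily small mass, which a merger could eject, and which would then attract a distant neighbor much more strongly than their parent does.

Our approach is to follow the first moment $Y(t,\xi)$ of the leftmost mass $\xi$. Its time derivative is the attraction across the point $\xi$ minus the pressure there. Inside a nearly stationary clump this difference has no sign. We therefore add to $Y$ a correction which prevents a sufficiently convex barrier from touching inside a clump of any size. The corrected function obeys a comparison principle. The idea of a convex functional that ignores the inner motion of clusters comes from Graf's work on $N$-body scattering \cite{Gr90}. The correction used here appears to be new.

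The first theorem holds for arbitrary data.

\begin{thm}[Confinement and relaxation time]\label{thm1}
Let $u_0\ge0$ be bounded and supported in $[0,L]$, with mass $M>0$ and center of mass $\bar x$. There is a constant $C$ depending only on $m$ such that
\begin{align}
&\supp u(t)\subset[-C(1+M),\,L+C(1+M)],&&\forall\,t\ge0,\label{conf}\\
&E(u(t))\le C\Big(1+\frac{L+M}{\log t}\Big),&&\forall\,t\ge C+4M^2E(u_0)^2.\label{elog}
\end{align}
For every $\eps>0$ there is a constant $C_{M,\eps}$ such that for all $t\ge C_{M,\eps}\,e^L$,
\begin{align}\label{relax}
\diam\supp u(t)\le C(1+M),\qquad \|u(t)-U_M(\cdot-\bar x)\|_1\le\eps .
\end{align}
\end{thm}

The second theorem describes the way to equilibrium, through all mergers. Let $\omega_1,\dots,\omega_N\ge0$ be bounded compactly supported functions with masses $M_i>0$ and center of mass $0$, and let $a_1<\dots<a_N$. A \emph{block} is a set $J$ of consecutive indices. We put
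\[
M_J=\sum_{i\in J}M_i,\qquad a_J=\frac1{M_J}\sum_{i\in J}M_ia_i,\qquad Q_J=\int e^xU_{M_J}(x)\,dx .
\]
Let $\mathcal P_1$ be the partition into singletons. We obtain $\mathcal P_{k+1}$ from $\mathcal P_k$ by uniting the two neighboring blocks $J_k<J_k'$ for which $s_k=a_{J_k'}-a_{J_k}$ is smallest. We assume that this pair is unique at each step, which is true for $(a_i)$ outside finitely many hyperplanes. Then $s_1<\dots<s_{N-1}$.

\begin{thm}[Law of the mergers]\label{thm2}
Let $u_0(x)=\sum_i\omega_i(x-Ra_i)$. Put $T_0=R$, $T_N=\infty$ and
\[
T_k=\frac{2M_{J_k}M_{J_k'}}{(M_{J_k}+M_{J_k'})\,Q_{J_k}Q_{J_k'}}\;e^{Rs_k},\qquad 1\le k<N .
\]
Then for every $\eps\in(0,1)$ and $1\le k\le N$,
\[
\lim_{R\to\infty}\ \sup_{(1+\eps)T_{k-1}\le t\le(1-\eps)T_k}\Big\|u(t)-\sum_{J\in\mathcal P_k}U_{M_J}\big(\cdot-x_J(t)\big)\Big\|_1=0 .
\]
Here $x_J(t)=Ra_J$ for all blocks except $J_k$ and $J_k'$. These two keep their common center of mass $Ra_{J_k\cup J_k'}$, and
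\[
x_{J_k'}(t)-x_{J_k}(t)=Rs_k+\log(1-t/T_k).
\]
\end{thm}

\begin{rem}
The profiles $\omega_i$ need not be close to stationary states. The case $N=2$ shows that the factor $e^L$ in Theorem \ref{thm1} is optimal.
\end{rem}

The last two theorems concern an infinite random population. Fix a bounded function $\omega\ge0$ supported in $[-1,1]$, with mass one and center of mass $0$. Let $(g_j)_{j\in\mathbb Z}$ be independent copies of a positive random variable $g$, and set $x_1=0$, $x_{j+1}=x_j+g_j$. Let $u^N$ be the solution with initial datum $\sum_{j=1}^N\omega(x-x_j)$, and define
\[
\underline e(t)=\liminf_{N\to\infty}\frac{\EE\,E(u^N(t))}N,\qquad
\overline e(t)=\limsup_{N\to\infty}\frac{\EE\,E(u^N(t))}N .
\]
These quantities measure the number of clumps per unit mass.

\begin{thm}[Logarithmic coarsening]\label{thm3}
There are positive constants $\lambda_0,t_0,c,C$, depending only on $m$ and $\omega$, with the following property. If $\PP(g>r)\ge e^{-\lambda_0r}$ for all $r\ge0$, then
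\[
c\,\PP(g>3\log t)\le\underline e(t)\le\overline e(t)\le C\,\EE\min\Big(1,\frac g{\log t}\Big),\qquad\forall\,t\ge t_0 .
\]
In particular, $\overline e(t)\le C\,\EE g/\log t$. If in addition $\PP(g>r)\asymp r^{-p}$ as $r\to\infty$ with $0<p<1$, then $\underline e(t)\asymp\overline e(t)\asymp(\log t)^{-p}$ as $t\to\infty$.
\end{thm}

\begin{thm}[Poisson data]\label{thm4}
Let $g$ be exponentially distributed with mean $R$. There are constants $c,C>0$ and a function $S(R)\to\infty$, depending only on $m$ and $\omega$, such that for all large $R$,
\[
\frac{cR}{\log t}\le\underline e(t)\le\overline e(t)\le\frac{CR}{\log t}\qquad\text{whenever } R\le\log t\le R\,S(R).
\]
The upper bound holds for all $t\ge t_0$.
\end{thm}

\begin{rem}
If $g$ satisfies the hypothesis of Theorem \ref{thm3} and has a power tail of any order, then the energy lies between two powers of $\log t$. For Poisson data with fixed $R$ we do not prove the lower bound $cR/\log t$ for all times. The obstacle is to exclude long chains of almost equal gaps, in which the forces nearly balance. For the same reason ties are excluded in Theorem \ref{thm2}.
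\end{rem}

\textbf{Notations.} We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, and $f\asymp g$ if $f/g$ lies between two positive constants. The letters $c,C$ denote positive constants which may change from line to line. In Section 2 they depend only on $m$, unless more is indicated. The letters $\xi,\eta,\zeta$ denote mass variables. The diameter and the hull of a density are the diameter and the convex hull of its support.

\section{The corrected moment function and its consequences}

By the solution of \eqref{eq1} we mean the gradient flow of $E$ in the quadratic Wasserstein metric. The data are always nonnegative, bounded and compactly supported. We use the following known facts.

\begin{enumerate}
\item[(F1)] Since $-K+x^2/4$ is convex, $E$ is geodesically semiconvex. Hence the gradient flow exists, is unique, and solves \eqref{eq1} weakly \cite[Chapter 11]{AGS08}. It conserves the mass and the center of mass. Its velocity $v=\partial_xK*u-u^{-1}\partial_xu^m$ satisfies $\iint uv^2\,dx\,dt<\infty$. The quantile function $X(t,\xi)=\sup\{x:\int_{-\infty}^xu(t)\le\xi\}$ is locally absolutely continuous in $t$ with values in $L^2$, and $\partial_tX=v(t,X)$.

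\item[(F2)] The solution is bounded on bounded time intervals and continuous for $t>0$ \cite{DiB83} \cite{KZ18}. It has finite speed of propagation: if $u(t_0)$ vanishes in a neighborhood of a closed interval or half-line, then $u(t)$ vanishes on that set for small $t-t_0\ge0$. This is the usual comparison with a traveling wave for the porous medium equation with a Lipschitz drift.

\item[(F3)] Among densities of mass $M$, the energy has a minimizer $U_M$, which is even, continuous and compactly supported. Every minimizer, and every bounded compactly supported stationary state of mass $M$, is a translate of $U_M$. See \cite{Be11}, \cite[Sections 2 and 3]{CHVY19} and \cite[Theorem 1.1]{DYY22}.
\end{enumerate}

Let $w$ be the part of $u$ carried by a fixed interval of the mass variable. We call $w$ a \emph{group} on $[t_0,t_1]$ if at these times its hull is at a positive distance from $\supp(u-w)$. The outer field $\psi=K*(u-w)$ then satisfies $\psi_{xx}=\psi$ and $|\psi_x|\le\psi$ on the hull. The group is \emph{$\delta$-isolated} if $\psi\le\delta$ on the hull. The solution itself is a $0$-isolated group.

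From now on $M$ is the mass of a given group $w$, and $X(t,\cdot):(0,M)\to\R$ is its quantile function. We set $\phi=K*w$, so that $\phi_{xx}=\phi-w$ and $|\phi_x|\le\phi$. We also set $b=\psi_x(X)$, $\Pi=w^m(X)$, and
\[
Y(t,\xi)=\int_0^\xi X(t,\eta)\,d\eta,\qquad
A(t,\xi)=\frac12\int_0^\xi\!\!\int_\xi^Me^{X(t,\eta)-X(t,\zeta)}\,d\zeta\,d\eta .
\]
Thus $\Pi$ is the pressure at $\xi$ and $A$ is the \emph{attraction across $\xi$}. The functions $A$, $\Pi$ and $\int_0^\xi b$ are continuous in $(t,\xi)$ for $t>0$. The pressure vanishes at $\xi=0,M$ and at the jumps of $X$, and it is absolutely continuous in $\xi$ for a.e.\ $t$. By (F1),
\begin{align}\label{lag}
\partial_tX=\phi_x(X)+b-\partial_\xi\Pi,\qquad \partial_tY=A-\Pi+\int_0^\xi b .
\end{align}
The \emph{stress} and the dissipation of the group are
\[
\sigma=w^m-\tfrac12(\phi^2-\phi_x^2),\qquad D=\int\frac{\sigma_x^2}w\,dx .
\]
The stress vanishes outside the hull, and $\sigma_x=\partial_xw^m-w\phi_x=-w(v-\psi_x)$. The chain rule for semiconvex functionals \cite[Chapter 10]{AGS08} gives $\frac d{dt}E(w)=-\int w(v-\psi_x)v$. By the Cauchy--Schwarz inequality, a $\delta$-isolated group therefore satisfies
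\begin{align}\label{diss}
\|\sigma\|_\infty^2\le MD,\qquad \frac d{dt}E(w)\le-\frac12D+\frac12M\delta^2 .
\end{align}

The theorems will be deduced from the next four statements.

\begin{prop}[No spreading]\label{prop_edge}
There is a constant $c_0=c_0(m)\ge2$ with the following property. Let $w$ be a $\delta$-isolated group on $[t_0,t_1]$, and put
\[
z=\inf_{0<\xi\le M}\Big(\frac{Y(t_0,\xi)}\xi-\frac{c_0\xi}2\Big).
\]
Then for $t_0\le t\le t_1$ and $0<\xi<M$,
\[
X(t,\xi)\ge z-\frac12-2\delta(t-t_0)+\frac{c_0\xi}2 .
\]
\end{prop}

We call $z$ the \emph{virtual left edge} of $w(t_0)$. It lies to the left of the hull, within distance $c_0M/2$. The virtual right edge is defined by reflection and has the corresponding property.

\begin{cor}[Lifetime of a gap]\label{cor_gap}
Let $u_0=w_-+w_+$. Suppose that the virtual right edge $z_-$ of $w_-$ and the virtual left edge $z_+$ of $w_+$ satisfy $G=z_+-z_-\ge5$. Then $w_-$ and $w_+$ are $e^{4-G}$-isolated groups on $[0,e^{G-5}]$, and the attraction across the gap between them is at most $e^{4-G}$.
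\end{cor}

\begin{prop}[Relaxation of a group]\label{prop_relax}
Let $M>0$, $\ell_0\ge c_0M+3$ and $\eps>0$. There are $\delta_0=\delta_0(M,\ell_0,\eps)>0$ and $C_{M,\eps}$ with the following property. Let $w$ be a $\delta_0$-isolated group on $[t_0,t_1]$ with mass $M$ and center of mass $y(t)$, whose diameter at time $t_0$ is at most $\ell_0$. Then its diameter stays below $2\ell_0+1$. For $t_0+C_{M,\eps}e^{\ell_0}\le t\le t_1$ its diameter is at most $c_0M+3$, and
\[
\|w(t)-U_M(\cdot-y(t))\|_1\le\eps .
\]
\end{prop}

\begin{prop}[The energy counts clumps]\label{prop_energy}
There are constants $\delta_1,c_1>0$ such that the following holds.
\begin{enumerate}
\item If $w$ is a continuous density of diameter $L$ with $\|\sigma\|_\infty\le\delta\le\delta_1$, then $E(w)\le C\big(1+L/\log(1/\delta)\big)$.
\item If $n$ gaps divide a density $u$ into parts of mass at least one, and the attraction across each gap is at most $c_1$, then $E(u)\ge c_1(n+1)$.
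\end{enumerate}
\end{prop}

\subsection{The comparison principle}

Since $m>2$, we can fix $\beta\in(0,1)$ with $m(1-\beta)>2$. For $r>0$ let
\[
\kappa(r)=\gamma\,(r^{\beta-1}-1)_+,\qquad \chi(r)=(1-r)_+^2,
\]
where $\gamma>0$ is chosen so that $\int_0^\infty\kappa=\frac1{20}$. As $r\to0$ we have $\kappa(r)^{-m}=o(r^2)$. Hence we can fix $c_0\ge2$ such that
\begin{align}\label{c0}
\Big(\frac2{c_0+\kappa(r)}\Big)^m\le\frac{r^2}{16e^2},\qquad\forall\,r>0 .
\end{align}
The \emph{corrected moment function} of a group is $W=Y+P$, where
\[
P(t,\xi)=\int_0^\xi\!\!\int_\xi^M\kappa(\zeta-\eta)\,\chi\big(X(t,\zeta)-X(t,\eta)\big)\,d\zeta\,d\eta .
\]
It is continuous on $[t_0,t_1]\times[0,M]$.

Fix $(t,\xi)$ and write $x=X(\xi)$. The masses within unit distance on the two sides of $x$ are
\[
\mu_-=|\{\eta<\xi:X(\eta)>x-1\}|,\qquad \mu_+=|\{\zeta>\xi:X(\zeta)<x+1\}|,
\]
and we put $\mu=\min(\mu_-,\mu_+)$. Only pairs with $X(\zeta)-X(\eta)<1$ contribute to $P$. Integrating $\kappa$ first in one of the two variables, we find
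\begin{align}\label{Pbound}
0\le P\le\int_0^\xi\!\!\int_\xi^M\kappa(\zeta-\eta)\,1_{\{X(\zeta)-X(\eta)<1\}}\le\frac\mu{20}\le\frac{\min(\xi,M-\xi)}{20}.
\end{align}
Let $\phi_-=\int_0^\xi e^{X-x}$ and $\phi_+=\int_\xi^Me^{x-X}$. Then $A=\frac12\phi_-\phi_+$, $\phi(x)=\frac12(\phi_-+\phi_+)$ and $\mu_\pm\le e\phi_\pm$. Therefore
\begin{align}\label{Abound}
\mu^2\le2e^2A,\qquad \mu\,\phi(x)\le2eA .
\end{align}

The first lemma says that the correction hardly changes the time derivative of $Y$.

\begin{lem}\label{lem_dyn}
For a $\delta$-isolated group and each $\xi\in(0,M)$, the function $W(\cdot,\xi)$ is absolutely continuous, and for a.e.\ $t$,
\[
\partial_tW\ge\frac12A-2\Pi+\int_0^\xi b-\delta\min(\xi,M-\xi).
\]
\end{lem}

\begin{proof}
Write $r=X(\zeta)-X(\eta)$ and $\Gamma(\eta,\zeta)=\kappa(\zeta-\eta)|\chi'(r)|$. Since $\kappa$ is integrable, we may differentiate under the integral:
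\[
\partial_tP=-\int_0^\xi\!\!\int_\xi^M\Gamma(\eta,\zeta)\big(\partial_tX(\zeta)-\partial_tX(\eta)\big)\,d\zeta\,d\eta .
\]
We insert \eqref{lag} and treat the drift and the pressure separately.

If $r<1$, then on $[X(\eta),X(\zeta)]$ we have $\phi_{xx}\le\phi\le e\phi(x)$ and $\psi_{xx}\le\delta$. So the drift velocity at $\zeta$ exceeds that at $\eta$ by at most $r(e\phi(x)+\delta)$. Also $r|\chi'(r)|\le\frac12$. By \eqref{Pbound} and \eqref{Abound}, the contribution of the drift to $\partial_tP$ is at least
\[
-\frac\mu{40}\big(e\phi(x)+\delta\big)\ge-\frac{e^2}{20}A-\delta\min(\xi,M-\xi).
\]

The contribution of the pressure is $\iint\Gamma\,(\Pi'(\zeta)-\Pi'(\eta))$. For fixed $\eta$, the function $\Gamma(\eta,\cdot)$ is nonnegative and nonincreasing on $(\xi,M)$. Since $\Pi\ge0$, the second mean value theorem gives
\[
\int_\xi^M\Gamma(\eta,\zeta)\,\Pi'(\zeta)\,d\zeta\ge-\Gamma(\eta,\xi+)\,\Pi(\xi)\ge-2\kappa(\xi-\eta)\,\Pi(\xi).
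\]
In the same way $-\int_0^\xi\Gamma(\eta,\zeta)\Pi'(\eta)\,d\eta\ge-2\kappa(\zeta-\xi)\Pi(\xi)$. Hence the pressure contributes at least $-\frac15\Pi(\xi)$. We add $\partial_tY$ from \eqref{lag} and use $e^2<10$.
\end{proof}

The second lemma says that the attraction dominates the pressure wherever $W$ is very convex. Here the singularity of $\kappa$ is essential.

\begin{lem}\label{lem_stat}
Let $t>0$, and let $B\in C^2$ satisfy $B''\ge c_0$. If $W(t,\cdot)-B$ has a local minimum at $\xi\in(0,M)$, then $\Pi(t,\xi)\le\frac18A(t,\xi)$.
\end{lem}

\begin{proof}
We may assume that $\rho=w(X(\xi))>0$. Then $X$ is $C^1$ near $\xi$, and $Y''(\xi)=X'(\xi)=1/\rho$. Set $X=-\infty$ to the left of $0$ and $X=+\infty$ to the right of $M$. Since $\sgn(r)\kappa(|r|)$ has integral zero, near $\xi$ we can write
\[
P'(\xi)=-\int_\R\sgn(\zeta-\xi)\,\kappa(|\zeta-\xi|)\,\Big(1-\chi\big(|X(\zeta)-X(\xi)|\big)\Big)\,d\zeta .
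\]
The last factor is $O(|\zeta-\xi|)$ as $\zeta\to\xi$. So the integrand is absolutely continuous in $\xi$, with derivative $O(|\zeta-\xi|^{\beta-1})$. It follows that $P$ is $C^2$ near $\xi$, and
\[
P''(\xi)=\int_\R\kappa'(|\zeta-\xi|)\,(1-\chi)\,d\zeta+\frac1\rho\int_\R\kappa(|\zeta-\xi|)\,|\chi'|\,d\zeta ,
\]
where $\chi$ and $\chi'$ are evaluated at $|X(\zeta)-X(\xi)|$. The second term is at most $1/(5\rho)$. In the first term $\kappa'\le0$, and $\chi=0$ outside $[\xi-\mu_-,\xi+\mu_+]$. So this term is at most $-\kappa(\mu_-)-\kappa(\mu_+)\le-\kappa(\mu)$. At a local minimum we obtain
\[
c_0\le W''(\xi)\le\frac2\rho-\kappa(\mu).
\]
By \eqref{c0} and \eqref{Abound}, $\Pi=\rho^m\le\mu^2/(16e^2)\le A/8$.
\end{proof}

\begin{lem}[Comparison principle]\label{lem_comp}
Let $w$ be a $\delta$-isolated group on $[t_0,t_1]$. Let $B(t,\xi)$ be $C^1$ in $(t,\xi)$ and $C^2$ in $\xi$, with $\partial_{\xi\xi}B\ge c_0$ and
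\begin{align}\label{barrier}
\partial_tB\le\frac14A+\int_0^\xi b-\delta\min(\xi,M-\xi).
\end{align}
If $W\ge B$ for $t=t_0$ and for $\xi=0,M$, then $W\ge B$ on $[t_0,t_1]\times[0,M]$.
\end{lem}

\begin{proof}
Otherwise, for some $\nu>0$ the function $Z=W-B+\nu(t-t_0)$ has a negative minimum. It is attained at a point $(t^*,\xi^*)$ with $t^*>t_0$ and $0<\xi^*<M$. By Lemma \ref{lem_dyn} and \eqref{barrier}, $\partial_tZ\ge\frac14A-2\Pi+\nu$. The right-hand side is continuous, and by Lemma \ref{lem_stat} it is positive at $(t^*,\xi^*)$. So $Z(t,\xi^*)<Z(t^*,\xi^*)$ for $t$ slightly less than $t^*$, a contradiction.
\end{proof}

For the solution itself, the lemma shows that the convex envelope of $W(t,\xi)-c_0\xi^2/2$ is nondecreasing in time.

\subsection{Proof of Proposition \ref{prop_edge}}

Take
\[
B(t,\xi)=\frac{c_0}2\xi^2+\big(z-2\delta(t-t_0)\big)\xi .
\]
Since $|b|\le\delta$, condition \eqref{barrier} holds. We have $W\ge Y\ge B$ at $t=t_0$ by the definition of $z$. At $\xi=0$ both sides vanish. At $\xi=M$ the inequality persists, because $\partial_tY(t,M)=\int_0^Mb\ge-\delta M$. Lemma \ref{lem_comp} and \eqref{Pbound} give $Y\ge B-\xi/20$. Finally $X(t,\xi)\ge Y(t,\xi)/\xi$, since $X$ is nondecreasing. \qed

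\begin{proof}[Proof of Corollary \ref{cor_gap}]
Let $\delta=e^{4-G}$. Suppose that $w_\pm$ are $\delta$-isolated groups on $[0,t)$, where $0\le t\le e^{G-5}$. Then $2\delta t\le1$. By Proposition \ref{prop_edge} and continuity, the quantile function of $w_+(t)$ is at least $z_+-\frac32+\xi$. The reflected bound holds for $w_-(t)$. So the two hulls are at distance at least $G-3$. The field of either part on the hull of the other, and the attraction across the gap, are both at most $\frac12e^{3-G}<\delta$. By (F2) and the continuity of $X$ in $L^2$, the two parts remain $\delta$-isolated groups a little beyond $t$. The corollary follows by continuation.
\end{proof}

\subsection{Proof of Proposition \ref{prop_relax}}

\texttt{Step 1}: Contraction of the support. The distance between the centers of mass of the two parts cut off by $\xi$ is
\[
\Delta(t,\xi)=\frac1{M-\xi}\int_\xi^MX-\frac1\xi\int_0^\xi X .
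\]
Let $\Lambda(t)=\sup_\xi\Delta(t,\xi)$. Letting $\xi\to0$ and $\xi\to M$, we see that the diameter of $w(t)$ lies between $\Lambda(t)$ and $2\Lambda(t)$. With $q(\xi)=\xi(M-\xi)/M$ we have
\[
Y(t,\xi)=\frac\xi MY(t,M)-q\Delta,\qquad \min(\xi,M-\xi)\le2q .
\]
Jensen's inequality and the bound $\psi_{xx}\le\delta_0$ give
\begin{align}\label{jensen}
A\ge\frac M2\,q\,e^{-\Delta},\qquad \int_0^\xi b-\frac\xi M\int_0^Mb\ge-\delta_0\,q\,\Delta .
\end{align}
Let $\ell(t)$ solve
\[
\ell'=-\frac M{16}\,e^{-\ell-1}\min\Big(1,\ \ell-\frac{c_0M}2\Big),\qquad\ell(t_0)=\ell_0,
\]
so that $c_0M/2<\ell\le\ell_0$. We require $\delta_0(\ell_0+3)\le\frac M{16}e^{-\ell_0-1}$, and we take
\[
B(t,\xi)=\frac\xi MY(t,M)-q(\xi)\,\ell(t).
\]
Then $\partial_{\xi\xi}B=2\ell/M\ge c_0$. Also $W\ge B$ for $t=t_0$ and for $\xi=0,M$. As long as $\Lambda\le\ell+1$, it follows from \eqref{jensen} that the right-hand side of \eqref{barrier} exceeds the left-hand side by at least
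\[
q\Big(\frac M8e^{-\ell-1}-\delta_0(\ell+3)+\ell'\Big)\ge0 .
\]
Lemma \ref{lem_comp} and \eqref{Pbound} then give the better bound $\Lambda\le\ell+\frac1{10}$.

The function $\Lambda$ is lower semicontinuous, being a supremum of continuous functions. It is upper semicontinuous from the right, because $X$ is continuous in $L^2$ and, by (F2), the ends of the hull cannot jump outwards. Hence $\Lambda\le\ell+\frac1{10}$ on all of $[t_0,t_1]$, and the diameter stays below $2\ell_0+1$. Moreover $e^\ell$ decreases at the constant rate $M/(16e)$ until $\ell=c_0M/2+1$. So the diameter is at most $c_0M+3$ for $t\ge t_0+16e^{\ell_0+1}/M$.

\texttt{Step 2}: Relaxation of the shape. Consider continuous densities $w$ with mass $M$, center of mass $0$ and diameter at most $c_0M+3$. Put $\mathcal E(w)=E(w)-E(U_M)\ge0$.

There is $\eps'>0$ such that $\mathcal E(w)\le\eps'$ implies $\|w-U_M\|_1\le\eps$. Indeed, if $\mathcal E(w_n)\to0$, then a subsequence converges weakly in $L^m$, and its interaction energies converge. The limit is a minimizer, hence equal to $U_M$ by (F3). The $L^m$ norms then converge as well, so the convergence is strong.

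Next, there is $c=c(M,\eps')>0$ such that
\begin{align}\label{loj}
D\ge c\,\mathcal E(w)^2\qquad\text{whenever }\mathcal E(w)\ge\eps' .
\end{align}
To see this, note that $\phi\le M/2$, so $w^m\le M^2/8+\sqrt{MD}$ by \eqref{diss}. Hence $E(w)\le C_M(1+\sqrt D)$. If \eqref{loj} were false, there would thus be a sequence with $\mathcal E(w_n)\ge\eps'$ and $D_n\to0$. The $w_n$ are bounded, so along a subsequence $\phi_n$ converges in $C^1$. Since $\sigma_n\to0$ uniformly, $w_n$ converges uniformly to a density with zero stress. This is a stationary state, so it equals $U_M$, and $\mathcal E(w_n)\to0$. This is a contradiction.

We now require also $2M\delta_0^2\le c\,\eps'^2$. After the time found in Step 1, \eqref{diss} and \eqref{loj} give $\mathcal E'\le-\frac c4\mathcal E^2$ whenever $\mathcal E\ge\eps'$. After a further time $4/(c\eps')$ we have $\mathcal E\le\eps'$, and this inequality persists. \qed

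\subsection{Proof of Proposition \ref{prop_energy}}

\texttt{Step 1}: Reduction of (1) to an estimate on $\phi$. We insert $w^m=\frac12(\phi^2-\phi_x^2)+\sigma$, $\int w=\int\phi$ and $\int w\phi=\int(\phi^2+\phi_x^2)$ into \eqref{energy}. This gives
\begin{align*}
(m-1)E(w)=\frac{m-2}2\int\phi(\theta-\phi)-\frac m2\int\phi_x^2+\int\sigma .
\end{align*}
Since $\int\sigma\le L\delta$, it suffices to bound $\int\phi(\theta-\phi)_+$.

\texttt{Step 2}: The shape of $\phi$. At a local maximum of $\phi$ we have $w\ge\phi$, hence $\phi^m-\frac12\phi^2\le\delta$. Thus $\phi\le C$ everywhere. At a local minimum we have $w\le\phi$, hence $\phi^2(\theta-\phi)\le C\delta$. Put $\tau=\delta^{1/4}$. If $\delta_1$ is small, every local minimum value is either at most $C\tau^2$ or larger than $\theta-\tau$.

Two components of $\{\phi>\tau\}$ are therefore separated by a point where $\phi\le C\tau^2$. Since $|\phi_x|\le\phi$, their distance is at least $c\log(1/\delta)$. Each component contains a local maximum, which lies in $\supp w$. So there are at most $1+CL/\log(1/\delta)$ components. In each of them, the set $\{\tau<\phi<\theta-\tau\}$ consists of at most two intervals. On such an interval $I$ the function $\phi$ has no local minimum, so $\int_I|\phi_x|\le2\theta$.

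\texttt{Step 3}: The estimate on $I$. On $I$ we have $\delta\le C\tau^2\phi^2(\theta-\phi)$. For small $\delta_1$ it follows that
\begin{align}\label{onI}
w^m-\phi^m=\phi^2\big(\tfrac12-\phi^{m-2}\big)+\sigma-\tfrac12\phi_x^2\ge c\,\phi^2(\theta-\phi)-\tfrac12\phi_x^2 .
\end{align}
Also $w^m\le\phi^2$, so $w^{m-1}\le C\phi$ and $w^m-\phi^m\le C\phi\,(w-\phi)_+$. Dividing \eqref{onI} by $\phi$ we obtain
\[
\phi(\theta-\phi)\le C(w-\phi)_++C|\phi_x| .
\]
We claim that $(\phi-w)_+\le C|\phi_x|$ on $I$. Suppose $w<\phi$. If $\phi\le\theta/2$, then \eqref{onI} gives $\phi\le C|\phi_x|$. If $\phi>\theta/2$, it gives $\phi-w\le C(\phi^m-w^m)\le C\phi_x^2$. The claim follows in both cases. Hence $(w-\phi)_+\le-\phi_{xx}+C|\phi_x|$, and integration over $I$ yields $\int_I\phi(\theta-\phi)\le C$.

On the rest of the hull, $\phi(\theta-\phi)_+\le\theta\tau$. Outside the hull $\phi$ decays exponentially and contributes at most $C$. This proves (1).

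\texttt{Step 4}: Proof of (2). Let $w$ have mass at least one. If $\phi\le\alpha$ everywhere, then $E(w)\ge\alpha/2$ by \eqref{energy}. Otherwise $\alpha/2\le\phi\le\alpha$ on an interval of length $\log2$, because $|\phi_x|\le\phi$. Since $\alpha<\theta$, we have $h(w)+\frac12(w-\phi)^2\ge c$ there, and we use \eqref{energy2}. In both cases $E(w)\ge2c_1$ for some $c_1>0$. Now $E(u)$ is the sum of the energies of the $n+1$ parts, minus the interactions $\iint K(x-y)w_i(x)w_j(y)$ with $i<j$. The sum of these interactions is at most the sum of the attractions across the gaps, hence at most $c_1n$. \qed

\section{Proof of Theorem \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Proposition \ref{prop_edge} and its reflection, with $\delta=0$, give \eqref{conf}. By \eqref{diss} there is a time $t'\in(0,t)$ at which $\|\sigma\|_\infty^2\le2ME(u_0)/t\le t^{-1/2}$. We apply Proposition \ref{prop_energy} (1) at time $t'$, and use \eqref{conf} and the monotonicity of $E$. This gives \eqref{elog}. Finally \eqref{relax} is Proposition \ref{prop_relax} with $\ell_0=L+c_0M+3$.
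\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\bar M=\sum_iM_i$, and fix $\ell\ge c_0\bar M+3$ larger than the diameters of the $\omega_i$. Let $\nu>0$ be small. Below, $o(1)$ refers to $R\to\infty$ with $\nu$ fixed, and the constants in $O(\cdot)$ depend only on $m$, $\ell$ and the masses. We write $w_J$ for the part of $u$ that starts from the profiles in the block $J$, and $y_J(t)$ for its center of mass.

\texttt{Step 1}: Distant blocks keep their shape. Apply Proposition \ref{prop_relax} with $\ell_0=\ell$ and accuracy $\nu$ to the finitely many masses $M_J$. Let $\delta_0$ be the smallest threshold and $T$ the largest waiting time that occur. Choose $d_0>6\ell$ with $\bar Me^{6\ell-d_0}\le\delta_0$.

Suppose that at some time the blocks of a partition are groups of diameter at most $\ell$. As long as their diameters are at most $3\ell$ and neighboring centers are at distance at least $d_0$, they are $\delta_0$-isolated. Their diameters are then at most $2\ell+1<3\ell$. By (F2) and continuation, this remains so until two centers come within distance $d_0$. After time $T$ the diameters are at most $\ell$, and
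\begin{align}\label{shape}
\|w_J-U_{M_J}(\cdot-y_J)\|_1\le\nu,\qquad \int e^{\pm(x-y_J)}w_J\,dx=Q_J\,(1+O(\nu)).
\end{align}
Let $A_J^-$ and $A_J^+$ be the attractions, for the whole solution, across the gaps to the left and to the right of $J$. They are zero at the ends. By \eqref{lag},
\begin{align}\label{ode}
M_J\,y_J'=A_J^+-A_J^- .
\end{align}
The attraction across a gap whose adjacent centers are at distance $d$ is $O(e^{-d})$.

\texttt{Step 2}: Approach of the closest pair. We show by induction on $k$ that there is a time $t_k$ at which the blocks of $\mathcal P_k$ are groups of diameter at most $\ell$, with $y_J=Ra_J+o(1)$. Here $t_1=0$, and $t_k=(1+O(\nu)+o(1))T_{k-1}$ for $k\ge2$. The case $k=1$ is clear.

Assume the claim for some $k<N$. Write $J=J_k$, $J'=J_k'$ and $d=y_{J'}-y_J$. Let $s'>s_k$ be the second smallest distance between the points $a_I$ of neighboring blocks $I\in\mathcal P_k$. If there are only two blocks, take $s'=s_k+1$. Let $t^*$ be the first time after $t_k$ at which $d=d_0$, or another distance between neighboring centers equals $Rs'-1$, or $t=2T_k$.

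On $[t_k,t^*]$ the attraction across every gap except the one between $J$ and $J'$ is $O(e^{-Rs'})$, and $T_ke^{-Rs'}=o(1)$. By \eqref{ode}, the other centers and the center of $J\cup J'$ move by $o(1)$. Up to $o(1)$, the point $y_J$ moves only to the right and $y_{J'}$ only to the left. So the second alternative in the definition of $t^*$ does not occur, and $d\le Rs_k+o(1)$.

During $[t_k,t_k+T]$ the distance $d$ changes by $o(1)$. Afterwards \eqref{shape} gives
\[
A_J^+=\frac12\int e^xw_J\int e^{-x}w_{J'}+O(e^{-Rs'})=\frac12Q_JQ_{J'}e^{-d}\big(1+O(\nu)+o(1)\big).
\]
By \eqref{ode} and the definition of $T_k$,
\begin{align}\label{expd}
\frac d{dt}e^d=-\big(1+O(\nu)+o(1)\big)\frac{e^{Rs_k}}{T_k}.
\end{align}
Since $t_k+T=o(T_k)$, we obtain
\begin{align}\label{dist}
e^{d(t)}=e^{Rs_k}\Big(1-\frac t{T_k}+O(\nu)+o(1)\Big),\qquad t_k\le t\le t^* .
\end{align}
Hence $t^*=(1+O(\nu)+o(1))T_k$ and $d(t^*)=d_0$.

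\texttt{Step 3}: The merger. At time $t^*$ the block $J\cup J'$ is a group of diameter at most $d_0+6\ell$. Its distance to the other blocks tends to infinity with $R$. We apply Proposition \ref{prop_relax} to it with $\ell_0=d_0+6\ell$, and continue as in Step 1. After a time $T'$ independent of $R$, its diameter is at most $\ell$. Meanwhile the other blocks keep diameter at most $\ell$, and all centers of $\mathcal P_{k+1}$ move by $o(1)$. The induction is complete with $t_{k+1}=t^*+T'$.

\texttt{Step 4}: Conclusion. If $\nu$ is small compared with $\eps$ and $R$ is large, then $[(1+\eps)T_{k-1},(1-\eps)T_k]\subset[t_k+T,t^*]$. On this interval \eqref{dist} gives $y_I(t)=x_I(t)+O(\nu/\eps)+o(1)$ for all $I\in\mathcal P_k$. For $k=N$ there is one block, its center is fixed, and \eqref{shape} holds for all $t\ge t_N+T$. We use \eqref{shape} and let first $R\to\infty$, then $\nu\to0$.
\end{proof}

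\begin{rem}\label{rem_window}
We will need the following variant. Let $s_{k-1}<s<s_k$, where $s_0=0$ and $s_N=\infty$. Suppose that the $N$ profiles are only a part of the initial datum, and form an $e^{-2Rs}$-isolated group on $[0,e^{Rs}]$. Then for large $R$, at time $e^{Rs}$ the blocks of $\mathcal P_k$ are groups of diameter at most $\ell$, with centers $Ra_J+o(1)$.

Indeed, the additional field contributes a total displacement of at most $e^{-Rs}$ to each center. In the stages $j<k$ it adds $O(e^{R(s_j-2s)})=o(1)$ to \eqref{expd}. In stage $k$ the attractions between the blocks are $O(e^{-Rs_k})$, so the centers move by $o(1)$ up to time $e^{Rs}$. These bounds do not depend on the rest of the datum, and they are locally uniform in $(a_i)$.
\end{rem}

\section{Proof of Theorem \ref{thm3} and \ref{thm4}}

In this section constants may also depend on $\omega$, and $t$ is large. We fix
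\[
\lambda_0=\min\Big(\frac12e^{-c_0},\ \frac1{20m+40}\Big).
\]
The first task is to find gaps which stay open. For $j\in\mathbb Z$ let
\[
H_j^\pm=\sup_{n\ge0}\big(c_0n-g_{j\pm1}-\dots-g_{j\pm n}\big)\ge0 .
\]
The variables $H_j^-$, $g_j$ and $H_j^+$ are independent. The hypothesis on $g$ gives $\EE e^{c_0-g}\le e^{c_0}\lambda_0\le\frac12$. By Markov's inequality and a sum over $n\ge1$,
\begin{align}\label{Htail}
\PP(H_j^\pm>r)\le e^{-r},\qquad\forall\,r\ge0 .
\end{align}
We say that the gap $j$, which lies between $x_j$ and $x_{j+1}$, is \emph{pinned} if
\[
g_j\ge2\log t+H_j^-+H_j^++2c_0+8 .
\]

\begin{lem}\label{lem_pinned}
The pinned gaps with $1\le j<N$ divide $u^N$ into $t^{-2}$-isolated groups on $[0,t]$. The attraction across each of these gaps is at most $t^{-2}$.
\end{lem}

\begin{proof}
Consider the part of the initial datum to the right of a pinned gap $j$. For $n<\xi\le n+1$ its quantile function satisfies
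\[
X(\xi)\ge x_{j+1+n}-1\ge x_{j+1}-1-c_0-H_j^++c_0\xi .
\]
So its virtual left edge is at least $x_{j+1}-1-c_0-H_j^+$. The same argument applies on the left. Corollary \ref{cor_gap} therefore applies with $G\ge2\log t+6$. The outer field of a group is the sum of the fields across its two bounding gaps, and $2e^{4-G}\le t^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\texttt{Step 1}: The lower bound. By independence and \eqref{Htail}, a given gap is pinned with probability at least $(1-e^{-1})^2\,\PP(g>3\log t)$. The lower bound follows from Lemma \ref{lem_pinned} and Proposition \ref{prop_energy} (2).

\texttt{Step 2}: Most groups are small. Let $n=\lfloor t^{1/(2m+4)}\rfloor$. Call one of the groups of Lemma \ref{lem_pinned} \emph{small} if its mass is at most $2n$. Let $n<i\le N-n$. Suppose that among the $n$ gaps on each side of $x_i$ there is one longer than $5\log t$, and that $H_j^\pm\le\log t$ for all these $2n$ gaps. Then the profile $i$ belongs to a small group. By the choice of $\lambda_0$, the probability that it does not is at most
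\begin{align}\label{bad}
2\exp(-nt^{-5\lambda_0})+\frac{4n}t\le t^{-1/2}.
\end{align}

\texttt{Step 3}: The energy of the large groups. Let $k_i$ be the number of points $x_j$ with $|x_j-x_i|\le2$. Since $\PP(g\le2)\le2\lambda_0$, all moments of $k_i$ are bounded. If a group $w$ consists of the profiles $i\in I$, then \eqref{energy} gives
\[
E(w(0))\le C\sum_{i\in I}\min(k_i,|I|)^{m-1}.
\]
By \eqref{diss}, its energy increases by at most $|I|t^{-3}$ during $[0,t]$. By \eqref{bad} and the Cauchy--Schwarz inequality, the expected total energy at time $t$ of the groups that are not small is at most $C(Nt^{-1/4}+n)$.

\texttt{Step 4}: The energy of the small groups. A small group has $E(w(0))\le Cn^m$. By \eqref{diss} there is a time $t'\in(0,t)$ at which
\[
\|\sigma\|_\infty^2\le Cn^{m+1}/t\le t^{-1/2}.
\]
By Proposition \ref{prop_edge}, the diameter of $w(t')$ is at most $\sum g_j+C|I|$, where the sum runs over the inner gaps of the group. These gaps are not pinned, so $g_j\le\min(g_j,3\log t)+H_j^-+H_j^+$. Proposition \ref{prop_energy} (1) and \eqref{diss} give
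\[
E(w(t))\le C+\frac C{\log t}\sum_{j\in I}\big(1+\min(g_j,3\log t)+H_j^-+H_j^+\big).
\]
The number of groups is at most $1+\#\{1\le j<N:g_j>\log t\}$.

The groups have disjoint supports and $K>0$, so $E(u^N(t))$ is at most the sum of their energies. Taking expectations and letting $N\to\infty$, we obtain
\[
\overline e(t)\le C\,\EE\min\Big(1,\frac g{\log t}\Big)+\frac C{\log t}+Ct^{-1/4}.
\]
The last two terms are bounded by a multiple of the first, since $\PP(g>1)\ge e^{-\lambda_0}$. Finally, if $\PP(g>r)\asymp r^{-p}$ with $p<1$, then $\EE\min(1,g/r)\asymp r^{-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
For $R\ge1/\lambda_0$ the upper bound is contained in Theorem \ref{thm3}. For the lower bound it suffices to show that, with $c$ independent of $s$,
\begin{align}\label{goal}
\liminf_{R\to\infty}\ \underline e(e^{Rs})\ge\frac cs\qquad\text{for every integer }s\ge1 .
\end{align}
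The function $S$ is then obtained by a diagonal argument, since $\underline e$ is nonincreasing.

\texttt{Step 1}: Reduction to a finite window. Write $g_j=R\tilde g_j$, where the $\tilde g_j$ are standard exponential variables. Fix $s$ and an index $i$, and put $t=e^{Rs}$. Let $j_-<i\le j_+$ be the nearest indices with $\tilde g_{j_\pm}>3s$. By the law of large numbers, almost surely each $H_j^\pm$ vanishes for large $R$. So both gaps $j_\pm$ are pinned, with probability tending to one as $R\to\infty$. If $1\le j_-$ and $j_+<N$, the profiles between them then form an $e^{-2Rs}$-isolated group on $[0,t]$.

Run the merging scheme of Theorem \ref{thm2} on the points $x_j/R$ with $j_-<j\le j_+$, which do not depend on $R$. Almost surely it has no ties, and $s_{k-1}<s<s_k$ for some $k$. Let $I$ be the block of $\mathcal P_k$ that contains $i$. By Remark \ref{rem_window} and Lemma \ref{lem_pinned}, the following holds with probability tending to one as $R\to\infty$. For every $N>j_+$, provided $j_-\ge1$, the gap at the right end of $I$ is open at time $t$, and the attraction across it is at most $c_1$. By stationarity this convergence is uniform in $i$.

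\texttt{Step 2}: The size of the block. Suppose that $|I|=n\ge2$. Then $I$ is the union of two neighboring blocks whose centers are at distance less than $s$. There are at most $n^2$ choices for this pair of blocks. For each choice the distance equals $\sum_jp_j\tilde g_j$, with weights $p_j\in[0,1]$ whose sum is $n/2$. Since $1+p\ge2^p$ on $[0,1]$,
\[
\PP\Big(\sum_jp_j\tilde g_j<s\Big)\le e^s\prod_j(1+p_j)^{-1}\le e^s2^{-n/2}.
\]
Hence there is an absolute constant $C_1$ such that
\[
\PP(|I|>C_1s)\le\sum_{n>C_1s}n^2e^s2^{-n/2}\le\frac12 .
\]

\texttt{Step 3}: Counting gaps. Let $R$ be large. For all but $o(N)$ indices $i\le N$, with probability at least $\frac13$ there is a gap $j$ with $i\le j\le i+C_1s$ which is open at time $t$ and has attraction at most $c_1$. The expected number of such gaps is therefore at least $cN/s-o(N)$. Proposition \ref{prop_energy} (2) gives \eqref{goal}, and the theorem follows.
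\end{proof}

\end{document}
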